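\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\rRe}{\operatorname{Re}}

\begin{document}

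\begin{center}
{\Large\bf On linear stability of crystals in the Schr\"odinger--Poisson
\medskip\\ model without the Jellium condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Komech and Kopylova proved the linear stability of a Schr\"odinger--Poisson
crystal under the Wiener and Jellium conditions on the ion charge density.
The second condition forces the ground state to be spatially uniform.
We remove it. For any lattice with one ion per cell, and for any charge,
we show that a screened Wiener condition on a $3\times3$ matrix is necessary
and sufficient both for the energy positivity and for the stability.

Stability turns out to impose no restriction on the ground state: every
nonnegative periodic charge density can be cut into congruent nonoverlapping
ions which form a stable crystal. This stability survives all small
perturbations of the ion. We characterize the ions with this property.

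For small charge we make the criterion explicit. For Gaussian ions of any fixed
charge and of large width, we prove that the crystal is stable if and only if the
lattice is body-centered cubic.
\end{abstract}

\section{Introduction}

The mathematical theory of stability of matter goes back to Dyson and Lenard
\cite{DL}; see \cite{LS} for its later history. Periodic ground states of crystals
were constructed by Catto, Le Bris and Lions \cite{CBL} in models of Hartree type,
and by Komech \cite{K} in the Schr\"odinger--Poisson model. For the latter model
with moving ions, Komech and Kopylova \cite{KK} proved the stability of the
linearized dynamics. Their theorem requires the charge densities of the ions to add
up to a constant. Thus it does not apply to any crystal with a nonzero electric field.

In this paper we treat general ion densities.
\medskip

Let $\Ga\subset\R^3$ be a lattice with a basis $b_1,b_2,b_3$, which spans a cell
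$\Pi$ of unit volume, and let $\T:=\R^3/\Ga$. We denote by
$\Ga^*:=\{k:k\cdot\Ga\subset2\pi\Z\}$ the dual lattice, and by $\Pi^*$ its closed
Voronoi cell centered at $0$. Then
\begin{equation}\label{vor}
|k+\theta|\ge\max(|\theta|,|k|/2),\qquad k\in\Ga^*,\quad\theta\in\Pi^*.
\end{equation}
The elementary charge $e>0$ and the ion mass $M>0$ are arbitrary. For $r=0,2$ let
$\cS_r$ be the set of real ion charge densities $\si$ with
\begin{equation}\label{S}
\|\si\|_{\cS_r}:=\sum_{n\in\Ga}(1+|n|)^r\|\si\|_{L^2(n+\Pi)}<\infty,
\qquad eZ:=\int_{\R^3}\si\,dx>0.
\end{equation}
The class $\cS_0$ contains all densities admitted in \cite{KK}, since there
$(1+|x|^2)\si\in L^2$. The electron field $\psi$, the potential $\Phi$ and the ion
displacements $q(n)$ obey
\begin{equation}\label{SPN}
\begin{gathered}
i\dot\psi=-\tfrac12\De\psi-e\Phi\psi,\qquad
-\De\Phi=\sum_{n}\si(x-n-q(n))-e|\psi|^2,\\
M\ddot q(n)=-\int\na\Phi(x)\,\si(x-n-q(n))\,dx .
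\end{gathered}
\end{equation}
The ground state is the periodic solution $\psi^0e^{-i\omega^0t}$, $\Phi^0$, $q=0$
with minimal energy per cell. It depends only on the periodized density
$\vr(x):=\sum_n\si(x+n)$, and one can take $\psi^0>0$ (Section \ref{sgr}).

Put $\psi=(\psi^0+\Psi_1+i\Psi_2)e^{-i\omega^0t}$, $q=Q$, $M\dot q=P$. As in
\cite{KK}, we keep the terms linear in $Y=(\Psi_1,\Psi_2,Q,P)$, complexify, and
apply the Bloch transform
\[
\Psi\mapsto\sum_ne^{-i\theta\cdot(x+n)}\Psi(x+n),\qquad
Q\mapsto\sum_ne^{-i\theta\cdot n}Q(n).
\]
Let $\si_\theta\in L^2(\T)$ be the transform of $\si$. Its Fourier coefficients are
$\hat\si(k+\theta)$, where $\hat\si(\xi):=\int e^{-i\xi\cdot x}\si\,dx$, and
$\si_0=\vr$. For $\theta\in\Pi^*\setminus0$ the linearized system is
\begin{equation}\label{lin}
\begin{aligned}
\dot\Psi_1&=H_\theta\Psi_2,&\qquad
\dot\Psi_2&=-H_\theta\Psi_1+e\psi^0G_\theta\rho_1,\\
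\dot Q&=P/M,&\dot P&=-\langle\si_\theta,\na_\theta G_\theta\rho_1\rangle-T_2Q .
\end{aligned}
\end{equation}
Here $\na_\theta:=\na+i\theta$, $\De_\theta:=\na_\theta\cdot\na_\theta$,
$G_\theta:=(-\De_\theta)^{-1}$, and
\[
H_\theta:=-\tfrac12\De_\theta-e\Phi^0-\omega^0,\qquad
\rho_1:=-Q\cdot\na_\theta\si_\theta-2e\psi^0\Psi_1,\qquad
T_2:=\int_\T\vr\,\na\otimes\na\Phi^0dx .
\]
The brackets denote the scalar product of $L^2(\T)$, antilinear in the first
argument, and the associated dualities. For a matrix $A$ we write
$A[Q]:=\overline Q\cdot AQ$. The energy of \eqref{lin} is the following form on
$\cV:=H^1(\T)\oplus H^1(\T)\oplus\C^3\oplus\C^3$:
\begin{equation}\label{E}
\begin{aligned}
\cE(\theta,Y)&:=B_\theta[\Psi_1,Q]+2\langle\Psi_2,H_\theta\Psi_2\rangle+|P|^2/M,\\
B_\theta[\Psi_1,Q]&:=2\langle\Psi_1,H_\theta\Psi_1\rangle
+\langle\rho_1,G_\theta\rho_1\rangle+T_2[Q].
\end{aligned}
\end{equation}
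The main theorem of \cite{KK} assumes the
\begin{equation}\label{J}
\textbf{Jellium Condition:}\qquad\hat\si(k)=0,\quad k\in\Ga^*\setminus0,
\qquad\text{that is,}\quad\vr\equiv eZ .
\end{equation}
It states that the positivity
\begin{equation}\label{pos}
\cE(\theta,Y)\ge\varkappa(\theta)\|Y\|_\cV^2,\qquad\varkappa(\theta)>0,
\end{equation}
then holds for a.e.\ $\theta$ exactly when $\si$ satisfies the
\begin{equation}\label{W}
\textbf{Wiener Condition:}\qquad
\Sigma(\theta):=\sum_{\xi\in\theta+\Ga^*}\frac{\xi\otimes\xi}{|\xi|^2}|\hat\si(\xi)|^2>0
\quad\text{for a.e. }\theta .
\end{equation}
Under \eqref{J} we have $T_2=0$, and the energy is a sum of squares. In all other
cases $T_2$ has a negative eigenvalue, which has to be compensated.

To compare $T_2$ with the other terms we use the screened Green operator
$W_\theta$ and the Hermitian $3\times3$ matrix $K(\theta)$ defined by
\begin{equation}\label{K}
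W_\theta:=\bigl(-\De_\theta+2e^2\psi^0H_\theta^{-1}\psi^0\bigr)^{-1},\qquad
K(\theta)[Q]:=\langle Q\cdot\na_\theta\si_\theta,
W_\theta\,Q\cdot\na_\theta\si_\theta\rangle .
\end{equation}
In contrast to $G_\theta$, the operator $W_\theta$ is smooth at $\theta=0$, and
$T_2=-K(0)$. We replace the pair \eqref{J}, \eqref{W} by the single
\begin{equation}\label{SW}
\textbf{Screened Wiener Condition:}\qquad
D(\theta):=K(\theta)-K(0)>0\quad\text{for a.e. }\theta\in\Pi^* .
\end{equation}
For $\si\in\cS_2$ we also set
\begin{equation}\label{beta}
\beta(\si):=\inf\bigl\{|\theta|^{-2}D(\theta)[Q]:\ \theta\in\Pi^*\setminus0,\
Q\in\C^3,\ |Q|=1\bigr\}.
\end{equation}
We call $\si$ \emph{strongly stable} if $\beta(\si)>0$, and \emph{unstable} if
$\beta(\si)<0$. Our results are as follows.
\medskip\\
I. For every $\si\in\cS_0$, condition \eqref{SW} is necessary and sufficient for
the positivity \eqref{pos} at a.e.\ $\theta$, and also for the stability of the
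linearized dynamics. A negative eigenvalue of $D(\theta)$ produces exponential
growth. For strongly stable $\si$ the displacements are bounded uniformly in $n$
and $t$ (Theorems \ref{tpos} and \ref{tst}).
\medskip\\
II. The strongly stable densities and the unstable ones form open subsets of
$\cS_2$, whose common boundary is $\{\beta=0\}$ (Theorem \ref{tbd}). Thus stability
persists under all small perturbations of $\si$ if and only if $\beta(\si)>0$.
\medskip\\
III. Every real $\vr\in L^2(\T)$ with positive mean is the periodization of a
strongly stable density. If $\vr\ge0$, one can take the restriction of $\vr$ to a
suitable fundamental domain of $\Ga$. Every nonconstant $\vr$ with positive mean is
also the periodization of an unstable density (Theorem \ref{tun}).
\medskip\\
IV. For $\si=e\mu$ with small $e$ the criterion reduces, apart from a borderline
case, to explicit inequalities for $|\hat\mu|^2$ (Theorem \ref{tsm}). In this regime
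the simple cubic lattice is unstable for Gaussian ions and for nonoverlapping
spherical ions (Example \ref{esc}).
\medskip\\
V. For any $e$, $Z$ and $M$, sufficiently wide Gaussian ions are strongly stable on
the body-centered cubic lattice, and unstable on every other lattice
(Theorem \ref{tG}).

\begin{remark}
In \cite[Chapter 1, Introduction]{KKs} the Jellium condition is expected to be
necessary for the positivity of the energy Hessian of finite crystals, and this is
posed as an open problem. Results III and V show that it is not necessary, even if
the positivity is required for all sizes of the crystal at once
(Remark \ref{rfin}).
\end{remark}

We now describe the related work and the ideas that we borrow.
\medskip\\
After \cite{KK}, Komech and Kopylova obtained dispersion decay for the linearized
system \cite{KKd} and orbital stability of finite crystals \cite{KKf,KKF}. These
results, surveyed in \cite{KKs}, all assume \eqref{J}. In its absence,
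\cite[Lemma 10.1]{KK} gives special densities of small charge for which the energy
takes negative values. We know of no earlier example of a stable infinite crystal
in this model which violates \eqref{J}.
\medskip\\
Up to the factor $M$, the matrix $D(\theta)$ is the dynamical matrix of the adiabatic
theory of phonons, and $\beta>0$ is Born's stability condition \cite{BH}. The
expression of this matrix through the screened interaction and the acoustic sum rule
are classical in physics; see Pick, Cohen and Martin \cite{PCM}. In result I no
adiabatic approximation is made.
\medskip\\
The linearized equations for the pair (wave function, potential) were used as an
elliptic system in models of Thomas--Fermi--von Weizs\"acker type by E and Lu
\cite{EL} and by Nazar and Ortner \cite{NO}. For screening in these models see also
Canc\`es and Ehrlacher \cite{CE}. We follow this point of view in Section \ref{sW}.
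\medskip\\
Results II and III rest on the fact that the electrons do not screen rapid
oscillations of $\si$. The contribution of such oscillations is an elementary
case of the $H$-measures of Tartar \cite{T} and G\'erard \cite{G}.
\medskip\\
The preference of weakly modulated media for the body-centered cubic lattice is
known in physics \cite{AM,St}. For pair interactions, local and global optimality
of cubic lattices \emph{among lattices} is studied in \cite{B,LW,MN}. Result V
concerns the self-consistent model and perturbations of all wavelengths.
\medskip

Section 2 collects the properties of the ground state. Sections 3 and 4 deal with
$W_\theta$ and $K(\theta)$. The criterion is proved in Section 5, and results II and
III in Section 6. Small charges are considered in Section 7 and Gaussian ions in
Section 8. The Appendix contains two facts on lattices. The nonlinear dynamics is
not studied in this paper.

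\section{Space-periodic ground state}\label{sgr}

From now on we write $\psi,\Phi,\omega$ for $\psi^0,\Phi^0,\omega^0$. Integrals and
function spaces refer to $\T$ unless stated otherwise, and $\|\cdot\|$ is the norm
of $L^2$. Let $G_0$ be the inverse of $-\De$ on functions of zero mean. The ground
state minimizes
\[
U(v):=\tfrac12\|\na v\|^2+\tfrac12\langle\vr-e|v|^2,G_0(\vr-e|v|^2)\rangle,
\qquad v\in H^1,\quad\|v\|^2=Z .
\]
Its existence is known \cite{K}. We include the short proof, since we also need
uniqueness and continuity.

\begin{lemma}\label{lgr}
Let $\vr\in L^2$ be real, and $\int\vr=eZ>0$.

i) Up to a phase factor, $U$ has exactly one minimizer $\psi$. It is strictly
positive, $\psi,\Phi\in H^2$, and with $a:=\psi^2$
\begin{equation}\label{gs}
-\tfrac12\De\psi-e\Phi\psi=\omega\psi,\qquad\Phi=G_0(\vr-ea),\qquad
\int\vr\,\na\Phi=0 .
\end{equation}

ii) With $C$ depending only on $\Ga$ and on upper bounds for $e$, $Z$ and $\|\vr\|$,
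\begin{equation}\label{aZ}
\|a-Z\|_{L^\infty}\le Ce\|\vr-eZ\|.
\end{equation}

iii) If $\vr_j\to\vr$ weakly in $L^2$, then $a_j\to a$ uniformly.
\end{lemma}

\begin{proof}
i) A minimizer exists because the embedding $H^1\subset L^4$ is compact. We may
take $\psi\ge0$, since $U(|v|)\le U(v)$. The first two relations in \eqref{gs} are
the Euler--Lagrange equations. They give $\Phi\in H^2\subset C$ and $\psi\in H^2$,
and then $\psi>0$ by the Harnack inequality. Moreover,
\[
\int\vr\na\Phi=e\int a\na\Phi=-2e\int\Phi\psi\na\psi
=\int(\De\psi+2\omega\psi)\na\psi=0 .
\]
For any positive solution of \eqref{gs}, multiplication by $\psi$ is an automorphism
of $H^1$, and
\begin{equation}\label{gsr}
2\psi H_\theta(\psi w)=-\na_\theta\cdot a\na_\theta w,\qquad
2\langle\psi w,H_\theta\psi w\rangle=\int a|\na_\theta w|^2 .
\end{equation}
If $\|v\|^2=\|\psi\|^2=Z$, we obtain by expanding the Coulomb term
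\[
U(v)-U(\psi)=\tfrac12\int a|\na(v/\psi)|^2
+\tfrac{e^2}2\langle|v|^2-a,G_0(|v|^2-a)\rangle .
\]
So every positive normalized solution is a minimizer, and all minimizers are
multiples of it.

ii) Put $r:=\|\vr-eZ\|$ and $\psi=\gamma+\chi$, where $\gamma:=\int\psi\le\sqrt Z$.
Then
\begin{equation}\label{chi}
a-Z=2\gamma\chi+\chi^2-\textstyle\int\chi^2 .
\end{equation}
The inequality $U(\psi)\le U(\sqrt Z)\le Cr^2$ gives $\|\chi\|_{H^1}\le Cr$. Hence
$\|a-Z\|\le Cr$ and $\|\Phi\|_{H^2}\le Cr$. Integrating the first equation in
\eqref{gs} and using $\psi>0$, we get $|\omega|\le e\|\Phi\|_{L^\infty}$. The same
equation now yields $\|\chi\|_{H^2}\le Cer$, and \eqref{aZ} follows from \eqref{chi}.

iii) By these estimates, $(\psi_j,\Phi_j,\omega_j)$ is bounded in
$H^2\oplus H^2\oplus\R$, and so it is precompact in $C\oplus C\oplus\R$. Each limit
point is a nonnegative normalized solution of \eqref{gs}. It is positive by the
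Harnack inequality, and hence it is the ground state.
\end{proof}

\section{The screened Green operator}\label{sW}

Formula \eqref{K} has no direct meaning at $\theta=0$. We therefore keep the
potential as a separate unknown. Let $a$ be any positive continuous function on $\T$,
and $Z=\int a$. Define the symmetric operator
$L_\theta:H^1\oplus H^1\to H^{-1}\oplus H^{-1}$ by
\begin{equation}\label{L}
L_\theta(w,\phi):=\bigl(-\na_\theta\cdot a\na_\theta w-2ea\phi,\ \
\De_\theta\phi-2eaw\bigr).
\end{equation}

\begin{lemma}
$L_\theta$ is invertible for every $\theta\in\R^3$, including $\theta=0$.
\end{lemma}

\begin{proof}
It is a compact perturbation of the isomorphism
$(1-\na_\theta\cdot a\na_\theta)\oplus(\De_\theta-1)$, so it suffices to check
injectivity. We have
\begin{equation}\label{acc}
\rRe\langle(w,-\phi),L_\theta(w,\phi)\rangle
=\int a|\na_\theta w|^2+\|\na_\theta\phi\|^2 .
\end{equation}
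Thus $L_\theta(w,\phi)=0$ implies $\na_\theta w=\na_\theta\phi=0$, and then
$a\phi=aw=0$ by \eqref{L}.
\end{proof}

\begin{definition}\label{dW}
For $f\in H^{-1}$ we set $W_\theta f:=-\phi$, where $L_\theta(w,\phi)=(0,f)$.
\end{definition}

For $a=\psi^2$ and $\theta\in\Pi^*\setminus0$ this agrees with \eqref{K}, because the
first equation means $\psi w=eH_\theta^{-1}\psi\phi$ by \eqref{gsr}. The operator
$W_\theta$ is symmetric, and \eqref{acc} gives
\begin{equation}\label{Wf}
\langle f,W_\theta f\rangle=-\langle(0,f),L_\theta^{-1}(0,f)\rangle
=\int a|\na_\theta w|^2+\|\na_\theta\phi\|^2 .
\end{equation}
We denote by $L^h_\theta$ and $W^h_\theta$ the operators corresponding to $a\equiv Z$.
A direct calculation shows that
\begin{equation}\label{m}
W_\theta^he^{ik\cdot x}=m(k+\theta)e^{ik\cdot x},\qquad
m(\xi):=\frac{|\xi|^2}{|\xi|^4+4e^2Z}.
\end{equation}

\begin{lemma}\label{lW}
i) The operator $W_\theta:H^{-1}\to H^1$ is a smooth function of $\theta$. Each of its
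$\theta$-derivatives is locally Lipschitz in $a$ for the sup-norm, uniformly in
$\theta\in\Pi^*$.

ii) $W_0a=0$, and $W_\theta-(1-\De_\theta)^{-1}:H^{-1}\to H^1$ is compact.

iii) Let $\mathsf Pf:=f-Z^{-1}a\int f$. Then
\begin{equation}\label{low}
\langle f,W_\theta f\rangle\ge
c\Bigl(\|\mathsf Pf\|_{H^{-1}}^2+|\theta|^2\Bigl|\int f\Bigr|^2\Bigr),
\qquad\theta\in\Pi^*,
\end{equation}
where $c>0$ depends only on $\Ga$, $e$ and on upper bounds for $a$ and $1/a$.
\end{lemma}

\begin{proof}
i) $L_\theta$ is polynomial in $\theta$, affine in $a$, and invertible, while $\Pi^*$
is compact.

ii) We have $L_0(1,0)=(0,-2ea)$. Further,
$(1-\De_\theta)W_\theta f=f+2eaw-\phi$, so the difference in question maps $H^{-1}$
boundedly into $H^2$.

iii) By \eqref{vor}, $\|w-\int w\|+|\theta|\|w\|\le C\|\na_\theta w\|$. Since
$f=\De_\theta\phi-2eaw$ and $\mathsf Pa=0$, both $\|\mathsf Pf\|_{H^{-1}}$ and
$|\theta||\int f|$ are at most $C(\|\na_\theta\phi\|+\|\na_\theta w\|)$. It remains to
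use \eqref{Wf}.
\end{proof}

\section{The dynamical matrix}

For $\si\in\cS_r$ the series defining $\si_\theta$ converges in $C^r(\Pi^*,L^2)$, and
its norm is at most $C\|\si\|_{\cS_r}$. Hence $K\in C^r(\Pi^*)$ by Lemma \ref{lW}.

\begin{lemma}\label{lsum}
i) Let $\si\in\cS_0$. Then $K(0)=-T_2$ is a real nonnegative matrix, and
\begin{equation}\label{tr}
\operatorname{tr}K(0)=\int\vr^2-e\int\vr\,a .
\end{equation}
Moreover, $K(0)=0$ if and only if \eqref{J} holds.

ii) Let $\si\in\cS_2$. Then $\na_\theta K(0)=0$, where $\na_\theta$ here means the
gradient in $\theta$.
\end{lemma}

\begin{proof}
i) Differentiation of \eqref{gs} gives $H_0\pa_j\psi=e\psi\,\pa_j\Phi$ and
$-\De\pa_j\Phi=\pa_j\vr-2e\psi\,\pa_j\psi$. In view of \eqref{gsr}, this means that
\begin{equation}\label{Uj}
L_0U_j=(0,\pa_j\vr),\qquad U_j:=-(\pa_j\psi/\psi,\ \pa_j\Phi).
\end{equation}
Thus $W_0\pa_j\vr=\pa_j\Phi$ and
$K_{jl}(0)=\langle\pa_j\vr,\pa_l\Phi\rangle=-\int\vr\,\pa_j\pa_l\Phi$. The Poisson
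equation now gives \eqref{tr}. Finally, $K_{jj}(0)\ge c\|\pa_j\vr\|_{H^{-1}}^2$ by
\eqref{low}.

ii) Let a prime denote $\pa/\pa\theta_p$ at $\theta=0$, and put
$f_j:=(\pa_j+i\theta_j)\si_\theta$. By \eqref{Wf} and \eqref{Uj},
\begin{equation}\label{K1}
K_{jl}'=\langle U_j,L'U_l\rangle+\langle\pa_j\Phi,f_l'\rangle
+\langle f_j',\pa_l\Phi\rangle .
\end{equation}
The first term equals $iR(\psi)-iR(\Phi)$, where
\[
R(u):=\int(\pa_p\pa_ju\;\pa_lu-\pa_ju\;\pa_p\pa_lu).
\]
For real $u\in H^2$ both summands have zero integral, because $|\hat u(k)|^2$ is even
in $k$ and $k_pk_jk_l$ is odd.

Next, $f_l'=i\de_{lp}\vr-i\pa_l\eta$ with the real function
$\eta:=\sum_n(x+n)_p\,\si(x+n)\in L^2$. By the last identity in \eqref{gs},
\[
\langle\pa_j\Phi,f_l'\rangle=i\int\eta\,\pa_j\pa_l\Phi .
\]
This number is purely imaginary and symmetric in $j,l$. Therefore the last two terms
of \eqref{K1} cancel.
\end{proof}

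\begin{cor}\label{cb}
The function $\beta$ is finite and continuous on $\cS_2$.
\end{cor}

\begin{proof}
Since $\Pi^*$ is convex, Lemma \ref{lsum} ii) and the Taylor formula give
$|\beta(\si)|\le C\|K_\si\|_{C^2}$ and
$|\beta(\si)-\beta(\tilde\si)|\le C\|K_\si-K_{\tilde\si}\|_{C^2}$. The map
$\si\mapsto K_\si\in C^2(\Pi^*)$ is continuous by Lemmas \ref{lgr} iii) and
\ref{lW} i).
\end{proof}

\section{The positivity of energy and linear stability}

\subsection{Fixed quasimomentum}

\begin{theorem}\label{tpos}
Let $\si\in\cS_0$ and $\theta\in\Pi^*\setminus0$. Then \eqref{lin} defines a strongly
continuous group on $\cV$ which conserves $\cE(\theta,\cdot)$. The following statements
are equivalent:

a) $D(\theta)>0$;

b) the positivity \eqref{pos} holds;

c) all solutions of \eqref{lin} are bounded in $\cV$.

\noindent
The eigenvalues of the generator are real or purely imaginary. The number of its
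positive eigenvalues equals the number of negative eigenvalues of $D(\theta)$.
\end{theorem}

\begin{proof}
i) Put $f:=Q\cdot\na_\theta\si_\theta$. By \eqref{gsr} and Lemma \ref{lsum},
\[
B_\theta[\psi w,Q]=\int a|\na_\theta w|^2
+\langle f+2eaw,G_\theta(f+2eaw)\rangle-K(0)[Q].
\]
The first term is coercive on $H^1$ by \eqref{vor}. So for fixed $Q$ there is a
unique minimizer $\Psi_Q=\psi w$, and it is linear in $Q$. With
$\phi:=-G_\theta(f+2eaw)$, the Euler--Lagrange equation is $L_\theta(w,\phi)=(0,f)$.
By \eqref{Wf}, the minimum equals $K(\theta)[Q]-K(0)[Q]$. Hence
\begin{equation}\label{sq}
B_\theta[\Psi,Q]=B_\theta[\Psi-\Psi_Q,0]+D(\theta)[Q].
\end{equation}
The forms $B_\theta[\cdot,0]$ and $\langle\cdot,H_\theta\,\cdot\rangle$ are coercive on
$H^1$, and $(\Psi,Q)\mapsto(\Psi-\Psi_Q,Q)$ is an automorphism of $H^1\oplus\C^3$.
Thus a) and b) are equivalent. Moreover, $B_\theta$ and $D(\theta)$ have the same
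negative index and the same nullity.

ii) We equip $H^{-1}\oplus\C^3$ with the equivalent Hilbert norm
\[
|X|_\theta^2:=2\langle\Psi,H_\theta^{-1}\Psi\rangle+M|Q|^2,\qquad X=(\Psi,Q).
\]
In this space $B_\theta$ is a closed form, bounded below by $-|K(0)|/M$, and its domain
$H^1\oplus\C^3$ is compactly embedded. Let $N_\theta$ be the associated selfadjoint
operator. Its spectrum is discrete. By i), it has as many negative and zero
eigenvalues as $D(\theta)$.

For $X=(\Psi_1,Q)$ we have $\dot X=(H_\theta\Psi_2,P/M)$, and $H_\theta:H^1\to H^{-1}$
is an isomorphism. The two remaining equations in \eqref{lin} say that
$(2\dot\Psi_2,\dot P)$ is the functional $-B_\theta(\cdot,X)$. Therefore \eqref{lin} is
equivalent to the abstract wave equation
\begin{equation}\label{wave}
\ddot X+N_\theta X=0,\qquad\text{with}\qquad
\cE(\theta,Y)=|\dot X|_\theta^2+B_\theta[X].
\end{equation}
The spectral theorem provides the group and the conservation law. An eigenvalue
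$z$ of $N_\theta$ corresponds to the eigenvalues $\pm\sqrt{-z}$ of the generator,
which proves the last two assertions.

Conservation of energy shows that b) implies c). If a) fails, then $N_\theta$ has an
eigenvector $X_0$ with $z\le0$, and either $e^{\sqrt{-z}\,t}X_0$ or $tX_0$ is an
unbounded solution.
\end{proof}

\begin{remark}\label{rJ}
Under \eqref{J} we have $a\equiv Z$ by \eqref{aZ}, and so
\[
D(\theta)=\sum_{\xi\in\theta+\Ga^*}m(\xi)|\hat\si(\xi)|^2\,\xi\otimes\xi .
\]
For $\theta\ne0$ this nonnegative matrix has the same kernel as $\Sigma(\theta)$.
Thus Theorem \ref{tpos} contains the main theorem of \cite{KK}.
\end{remark}

\subsection{The infinite crystal}

Following \cite{KK}, by a solution of the linearized equations we mean a family
$Y(\theta,t)$, measurable in $\theta$, which solves \eqref{lin} for a.e.\ $\theta$.
Under \eqref{SW} let $\cW$ be the Hilbert space of measurable families with
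$\|Y\|_\cW^2:=\int_{\Pi^*}\cE(\theta,Y(\theta))\,d\theta<\infty$. Recall that the Bloch
transform identifies $L^2(\Pi^*,\cV)$ with
$\cV(\R^3):=H^1(\R^3)\oplus H^1(\R^3)\oplus l^2\oplus l^2$.

\begin{theorem}\label{tst}
Let $\si\in\cS_0$.

i) If \eqref{SW} holds, then each $Y(0)\in\cW$ determines a unique solution
$Y\in C(\R,\cW)$, and $\|Y(t)\|_\cW$ is constant. If $\si\in\cS_2$ is strongly stable,
then in addition
\begin{equation}\label{Qb}
\sup_n|Q(n,t)|^2+\sum_{n,j}|Q(n+b_j,t)-Q(n,t)|^2\le\frac{C}{\beta(\si)}\|Y(0)\|_\cW^2,
\qquad t\in\R .
\end{equation}

ii) If $D(\theta_0)$ has a negative eigenvalue for some $\theta_0$, then there is a
solution with $Y(0)\in\cV(\R^3)$ and $\|Q(t)\|_{l^2}\ge ce^{\lambda|t|}$, where
$c,\lambda>0$.

iii) In the remaining case there is a solution with $Y(0)\in\cV(\R^3)$ and
$\|Q(t)\|_{l^2}=c|t|$, where $c>0$.
\end{theorem}

\begin{proof}
i) We apply Theorem \ref{tpos} for a.e.\ $\theta$. The solution is measurable in
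$\theta$, since the forms $B_\theta$ and $|\cdot|_\theta^2$ are continuous in
$\theta\neq0$. Continuity in $t$ follows by dominated convergence. By \eqref{sq},
\[
\beta(\si)\int_{\Pi^*}|\theta|^2|Q(\theta,t)|^2d\theta\le\|Y(0)\|_\cW^2 .
\]
This bounds the sum in \eqref{Qb} by the Parseval identity. It also bounds
$\int_{\Pi^*}|Q(\theta,t)|\,d\theta$, and hence the supremum, because $|\theta|^{-2}$ is
integrable on $\Pi^*$.

ii) By \eqref{sq} and continuity, there exist $X_0\ne0$, $\lambda>0$ and a closed ball
$O\subset\Pi^*\setminus0$ such that $B_\theta[X_0]\le-2\lambda^2|X_0|_\theta^2$ for
$\theta\in O$. Since $N_\theta\ge-C$, the normalized spectral measure of $X_0$ gives mass
at least $\lambda^2/C$ to $(-\infty,-\lambda^2]$. Put
$X(\theta,t):=\cos(t\sqrt{N_\theta})X_0$ for $\theta\in O$, and $X:=0$ elsewhere. Then
$|X(\theta,t)|_\theta\ge ce^{\lambda|t|}$ on $O$. The energy of this solution is negative,
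so $2\langle\Psi_1,H_\theta\Psi_1\rangle\le K(0)[Q]$ at all times. Hence
$|X|_\theta\le C|Q|$ on $O$, and the claim follows by integration.

iii) Now $D(\theta)$ is singular on a compact set $O\subset\Pi^*\setminus0$ of positive
measure. Choose a measurable unit vector $Q(\theta)\in\ker D(\theta)$, and put
$X:=t(\Psi_Q,Q)$ on $O$ and $X:=0$ elsewhere.
\end{proof}

\begin{remark}\label{rfin}
Consider the finite crystal $\R^3/N\Ga$ with fixed electronic charge. The constrained
Hessian of its energy at the $\Ga$-periodic ground state is the direct sum of the forms
$\cE(\theta,\cdot)$ over $\theta\in N^{-1}\Ga^*/\Ga^*$, where $\int\psi\Psi_1=0$ is imposed
for $\theta=0$. By \eqref{Uj}, identity \eqref{sq} holds also for $\theta=0$, with
$\Psi_Q=-Q\cdot\na\psi$ and $D(0)=0$. So if $\beta(\si)>0$, then for every $N$ the Hessian is
nonnegative, and its kernel consists only of the translations and the phase rotation.
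\end{remark}

\section{Stable and unstable densities}

\subsection{Rapid oscillations}

Let $v_1,v_2,v_3$ be an orthonormal basis of $\R^3$, and let $h_1,h_2,h_3\in L^2(\Pi)$ be
real. Let $\gamma_n$, $n\in\Ga$, be bounded real $1$-periodic functions on $\R$ with zero
mean, only finitely many of which are nonzero. We set
\begin{equation}\label{tau}
\tau^N(x+n):=\sum_{j=1}^3h_j(x)\,\gamma_n(Nv_j\cdot x),\qquad x\in\Pi,\quad n\in\Ga,
\end{equation}
and
\[
A:=\sum_j\|h_j\|^2\,v_j\otimes v_j,\qquad
\gamma^\theta:=\sum_ne^{-i\theta\cdot n}\gamma_n,\qquad
p(\theta):=\int_0^1|\gamma^\theta(y)|^2dy .
\]

\begin{lemma}\label{losc}
Let $\si\in\cS_2$. Then $K_{\si+\tau^N}\to K_\si+pA$ in $C^2(\Pi^*)$ as $N\to\infty$.
Consequently,
\begin{equation}\label{blim}
\beta(\si+\tau^N)\to\inf_{\theta\ne0,\ |Q|=1}|\theta|^{-2}
\Bigl(D_\si(\theta)[Q]+\bigl(p(\theta)-p(0)\bigr)A[Q]\Bigr).
\end{equation}
\end{lemma}

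\begin{proof}
i) The functions $\tau^N$ are supported in a fixed ball, and they tend to zero weakly in
$L^2(\R^3)$ by the Riemann--Lebesgue lemma. So $\si+\tau^N\in\cS_2$ for large $N$. By
Lemmas \ref{lgr} iii) and \ref{lW} i), the corresponding operators $W^N_\theta$ converge
in norm to $W_\theta$, together with their $\theta$-derivatives. Also, $\tau^N_\theta$ is
bounded in $C^3(\Pi^*,L^2)$. Hence the functions $K_{\si+\tau^N}$ are bounded in $C^2$ and
have equicontinuous second derivatives. By the Arzel\`a--Ascoli theorem, it suffices to
prove pointwise convergence.

ii) Fix $\theta$ and $Q$. The sequence $Q\cdot\na_\theta\tau^N_\theta$ tends to zero weakly
in $H^{-1}$. Therefore the terms of $K_{\si+\tau^N}$ which are linear in $\tau^N$ tend to
zero. In the quadratic term we may replace $W_\theta$ by $(1-\De_\theta)^{-1}$, by
Lemma \ref{lW} ii). It remains to show that
\begin{equation}\label{Hm}
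\sum_{k\in\Ga^*}\frac{|Q\cdot(k+\theta)|^2}{1+|k+\theta|^2}\,
\bigl|\widehat{\tau^N_\theta}(k)\bigr|^2\to p(\theta)A[Q],
\end{equation}
where $\tau^N_\theta(x)=e^{-i\theta\cdot x}\sum_jh_j(x)\gamma^\theta(Nv_j\cdot x)$ on $\Pi$.

The multiplier in \eqref{Hm} is bounded. For $h\in L^2(\Pi)$ and bounded periodic $\gamma$
we have $\|h\,\gamma(Nv_j\cdot x)\|\to\|h\|\,\|\gamma\|_{L^2(0,1)}$. So by approximation we may
assume that the $h_j$ are smooth and supported inside $\Pi$, and that
$\gamma^\theta=\sum_{l\ne0}c_le^{2\pi ily}$ is a finite sum. The Fourier coefficients of the
term with indices $(j,l)$ then decay rapidly away from the point $2\pi lNv_j$, uniformly
in $N$. The distances between these points tend to infinity, and near each of them the
multiplier tends to $|Q\cdot v_j|^2$. Hence the limit in \eqref{Hm} is
$\sum_{j,l}|Q\cdot v_j|^2\|h_j\|^2|c_l|^2$, as required.

Finally, \eqref{blim} follows from the Taylor formula as in Corollary \ref{cb}.
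\end{proof}

Below we use the function
\begin{equation}\label{s}
s(\theta):=\sum_{j=1}^3|1-e^{-i\theta\cdot b_j}|^2,\qquad
c|\theta|^2\le s(\theta)\le C|\theta|^2\quad\text{on }\Pi^* .
\end{equation}

\subsection{The boundary of stability}

\begin{theorem}\label{tbd}
The sets $\{\beta>0\}$ and $\{\beta<0\}$ are open in $\cS_2$, and $\{\beta=0\}$ is the
boundary of each of them. In particular, $\{\beta>0\}$ is the interior of the set of
densities satisfying \eqref{SW}, and it is dense in that set.
\end{theorem}

\begin{proof}
Openness follows from Corollary \ref{cb}. In \eqref{tau} take $h_j\equiv\ve$ and
\[
\gamma_0=c_1+c_2+c_3,\qquad\gamma_{b_j}=\mp c_j,\qquad c_j(y):=\sqrt2\cos2\pi jy,
\]
with all other $\gamma_n$ equal to zero. Denote the resulting functions by $\tau^N_\pm$.
Then $\|\tau_\pm^N\|_{\cS_2}\le C\ve$, $A=\ve^2I$ and $p(\theta)-p(0)=\pm s(\theta)$. By
\eqref{blim} and \eqref{s},
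\begin{equation}\label{pm}
\lim_N\beta(\si+\tau^N_+)\ge\beta(\si)+c\ve^2,\qquad
\lim_N\beta(\si+\tau^N_-)\le\beta(\si)-c\ve^2 .
\end{equation}
Thus every neighborhood of a density with $\beta=0$ meets both open sets. The last
assertion follows, since $\beta>0$ implies \eqref{SW}, and \eqref{SW} implies $\beta\ge0$.
\end{proof}

\begin{example}
The explicit density in \cite{KK} has $\Ga=\Z^3$ and
$\hat\si(\xi)=eZ\prod_j2\xi_j^{-1}\sin(\xi_j/2)e^{-\xi_j^2}$. By Remark \ref{rJ}, $D\ge0$, and
$D(\theta)[Q]=0$ for $\theta=(\theta_1,0,0)$ and $Q=(0,1,0)$. So $\beta(\si)=0$, and
arbitrarily small perturbations of this ion make the crystal exponentially unstable.
\end{example}

\subsection{Ions with a prescribed periodization}

\begin{theorem}\label{tun}
Let $\vr\in L^2(\T)$ be real, and $\int\vr>0$.

i) There is a compactly supported strongly stable $\si$ with periodization $\vr$.

ii) If $\vr\ge0$, one can take $\si=\vr\,1_\Omega$, where $\Omega$ is a fundamental domain
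of $\Ga$ consisting of finitely many bounded polyhedra. If, moreover, $\vr$ is smooth, one
can instead take $0\le\si\in C_0^\infty(\R^3)$.

iii) There is an unstable $\si$ with periodization $\vr$ if and only if $\vr$ is not
constant. It can be taken compactly supported, and nonnegative if $\vr\ge0$.
\end{theorem}

\begin{proof}
Put $\si^\Pi:=\vr\,1_\Pi$. All densities with periodization $\vr$ have the same $a$,
$W_\theta$ and $K(0)$.
\medskip

i) For $\tau^N_+$ we have $\sum_n\gamma_n=0$, so its periodization vanishes. By \eqref{pm},
$\si^\Pi+\tau^N_+$ is strongly stable if first $\ve$ and then $N$ are chosen large.
\medskip

ii) Now the amplitude of the oscillations is limited by $0\le\si\le\vr$. The trace identity
\eqref{tr} shows that this amplitude is still sufficient. Let $v_j$ be orthonormal real
eigenvectors of $K(0)$, with eigenvalues $\kappa_j\ge0$. Put $\ve_0:=\frac e3\int\vr a>0$. Then
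$\sum_j(\kappa_j+\ve_0)=\int\vr^2$. So we can cut $\Pi$ by two parallel planes into parts
$E_1,E_2,E_3$ with $\int_{E_j}\vr^2=\kappa_j+\ve_0$. For $h_j:=\vr\,1_{E_j}$ we get
\begin{equation}\label{A}
A=K(0)+\ve_0I .
\end{equation}
For an integer $l\ge1$ define the probabilities $\pi_n$ by
\[
\chi(\theta):=\sum_n\pi_ne^{-i\theta\cdot n}
=4^{-l}\Bigl(1+\sum_je^{-i\theta\cdot b_j}\Bigr)^l .
\]
For four unimodular numbers, $|\sum z_j|^2=16-\sum_{j<j'}|z_j-z_{j'}|^2$. Hence
\begin{equation}\label{chib}
|\chi|^2\le(1-s/16)^l\le(1+ls/16)^{-1}.
\end{equation}
Divide $[0,1)$ into intervals $I_n$ of lengths $\pi_n$, and set
\[
\Omega_N:=\bigcup_{j,n}\{x+n:\ x\in E_j,\ Nv_j\cdot x\in I_n+\Z\}.
\]
Each point of $\Pi$ is shifted by exactly one lattice vector, so $\Omega_N$ is a fundamental
domain. We have $\vr\,1_{\Omega_N}=\tilde\si+\tau^N$, where
$\tilde\si:=\sum_n\pi_n\si^\Pi(\cdot-n)$, and $\tau^N$ is given by \eqref{tau} with
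$\gamma_n:=1_{I_n+\Z}-\pi_n$. Here $\tilde\si_\theta=\chi(\theta)\si^\Pi_\theta$ and
$p=1-|\chi|^2$. By \eqref{A}, the matrix in the limit \eqref{blim} equals
\[
|\chi|^2K_{\si^\Pi}(\theta)-K(0)+(1-|\chi|^2)A
=|\chi|^2D_{\si^\Pi}(\theta)+(1-|\chi|^2)\ve_0I .
\]
Corollary \ref{cb} gives $D_{\si^\Pi}\ge-C_0sI$ with $C_0\ge0$ independent of $l$. By
\eqref{chib}, the last matrix is therefore at least
\[
\frac{(\ve_0l/16-C_0)\,s(\theta)}{1+ls(\theta)/16}\,I .
\]
Fix $l>16C_0/\ve_0$. Then $\beta(\vr\,1_{\Omega_N})>0$ for large $N$.

Now let $\vr$ be smooth, and let $\zeta\ge0$ be a mollifier. The lattice translates of
$1_\Omega*\zeta$ add up to $1$. So $\vr\,(1_\Omega*\zeta)$ has periodization $\vr$. It is close
to $\vr\,1_\Omega$ in $\cS_2$ when $\zeta$ is narrow, and Corollary \ref{cb} applies.
\medskip

iii) If $\vr$ is constant, then $D=K\ge0$. Otherwise $K(0)\ne0$ by Lemma \ref{lsum}. Take
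$\si:=\frac12\bigl(\si^\Pi+\si^\Pi(\cdot-b_1)\bigr)$ and $\theta\in\Pi^*$ with
$e^{i\theta\cdot b_1}=-1$. Then $\si_\theta=0$, and $D(\theta)=-K(0)$ has a negative eigenvalue.
\end{proof}

The ions in i) and ii) have a fine structure, and $\Omega$ need not be connected. In the next
two sections we turn to ions of a given shape.

\section{Small-charge asymptotics}

Let $\si=e\mu$, where $\mu$ is a fixed real function with $\|\mu\|_{\cS_2}<\infty$ and
$Z=\int_{\R^3}\mu>0$. Put
\[
F(\xi):=\frac{\xi\otimes\xi}{|\xi|^2}|\hat\mu(\xi)|^2,\qquad
S(\theta):=\sum_{k\in\Ga^*\setminus0}\bigl(F(k+\theta)-F(k)\bigr).
\]
The function $S$ is even. It belongs to $C^2(\Pi^*)$ by \eqref{vor}, since
$\mu_\theta\in C^2(\Pi^*,L^2)$. We denote by $S_2(\theta)$ the quadratic term of its Taylor
expansion at $0$.

\begin{theorem}\label{tsm}
For small $e>0$,
\begin{equation}\label{as}
\Bigl|e^{-2}D(\theta)-S(\theta)-\frac{|\theta|^4}{|\theta|^4+4e^2Z}F(\theta)\Bigr|
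\le C\sqrt e\,|\theta|^2,\qquad\theta\in\Pi^*\setminus0 .
\end{equation}
Consequently, $e\mu$ is strongly stable for all small $e$ if
\begin{equation}\label{ex}
S(\theta)+F(\theta)>0\quad\text{and}\quad S_2(\theta)>0,\qquad\theta\in\Pi^*\setminus0 .
\end{equation}
It is unstable for all small $e$ if one of these matrices has a negative eigenvalue at some
$\theta$.
\end{theorem}

\begin{proof}
i) Put $\kappa:=\sqrt e$, and let $\pa^j$ denote any $\theta$-derivative of order $j\le2$. We
write $L_\theta=L^h_\theta+R_\theta$ and omit $\theta$. By \eqref{aZ},
$\|a-Z\|_{L^\infty}\le Ce^2$, and so $\|\pa^jR\|\le C\kappa^4$.

On the Fourier mode $k$ the operator $(L^h)^{-1}$ acts as the matrix
\[
\frac1{Z(|\xi|^4+4\kappa^4Z)}
\begin{pmatrix}|\xi|^2&-2\kappa^2Z\\-2\kappa^2Z&-Z|\xi|^2\end{pmatrix},
\qquad\xi=k+\theta,
\]
which is homogeneous of degree $-2$ in $(\xi,\kappa)$. Hence $\pa^j(L^h)^{-1}$ is uniformly
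bounded from $H^{-1}\oplus H^{-1}$ to $H^1\oplus H^1$ on the modes $k\ne0$. On the mode $k=0$
it is bounded by $C(|\theta|+\kappa)^{-2-j}$. In particular,
$\|\pa^j(R(L^h)^{-1})\|\le C\kappa^{2-j}$, and the Neumann series gives
\[
\|\pa^jL^{-1}\|\le C\kappa^{-2-j}.
\]
Let $|Q|=1$, $f:=Q\cdot\na_\theta\mu_\theta$, and $V:=(L^h)^{-1}(0,f)=V^0+V^1$, where $V^0$ is the
mean of $V$. Since $\int f=iQ\cdot\theta\,\hat\mu(\theta)$ vanishes at $\theta=0$, we have
\[
|\pa^jV^0|\le C\kappa^{-1-j},\qquad\|\pa^jV^1\|_{H^1\oplus H^1}\le C .
\]
By \eqref{Wf} and the resolvent identity,
\begin{equation}\label{res}
\langle f,(W-W^h)f\rangle=\langle V,RV\rangle-\langle RV,L^{-1}RV\rangle .
\end{equation}
Here $\langle V^0,RV^0\rangle=0$, because $\int(a-Z)=0$. So the $C^2$-norm of the first term on
the right is $O(\kappa^4\kappa^{-3})$, and that of the second is $O(\kappa^8\kappa^{-6})$.

By \eqref{m},
\[
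\langle f,W^hf\rangle=\sum_{\xi\in\theta+\Ga^*}\frac{|\xi|^4}{|\xi|^4+4e^2Z}F(\xi)[Q].
\]
Replacing the fraction by $1$ in the terms with $\xi\ne\theta$ changes this sum by $O(e^2)$ in
$C^2$. Thus the matrix on the left of \eqref{as} is $O(\kappa)$ in $C^2(\Pi^*)$. It vanishes at
$\theta=0$ together with its gradient, by Lemma \ref{lsum} and the evenness of $S$. This proves
\eqref{as}.

ii) Assume \eqref{ex}. In a fixed neighborhood of $0$ we have $S\ge c|\theta|^2I$ and $F\ge0$.
Outside it $e^{-2}D\to S+F$ uniformly. So $\beta(e\mu)>0$ for small $e$.

If $S+F$ has a negative eigenvalue at some $\theta$, we let $e\to0$ at this $\theta$. If
$S_2(\nu)[Q]<0$ with $|\nu|=|Q|=1$, we take $C\sqrt e<|S_2(\nu)[Q]|$ and let
$\theta=r\nu\to0$. In both cases $D(\theta)$ has a negative eigenvalue.
\end{proof}

\begin{example}\label{esc}
Let $\Ga=\Z^3$. Let $\mu$ be an isotropic Gaussian, or any radial $L^2$-function of positive
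integral supported in $|x|\le\frac12$. Then $e\mu$ is unstable for all small $e$.

Indeed, take $\theta=(\pi,0,0)$ and $Q=(0,1,0)$, and write $k=(k_1,k')$, $y=(y_1,y')$. Poisson
summation in $k_1$ gives
\[
(S+F)(\theta)[Q]=-\sum_{k'\ne0}\frac{k_2^2}{|k'|}\sum_{n\text{ odd}}\
\int_{\R^3}(\mu*\mu)(y)\,e^{-|k'||n-y_1|-ik'\cdot y'}dy .
\]
For a Gaussian each integral is positive, as one sees by integrating first in $y'$. In the
second case $\mu*\mu$ is radial and supported in the unit ball, where the exponential is
harmonic. So the integral equals $Z^2e^{-|k'||n|}>0$.

We do not know whether this instability persists for all $e$.
\end{example}

\section{Gaussian ions}

Here the charge is arbitrary, and
\begin{equation}\label{Gs}
\si(x)=eZ(2\pi\al)^{-3/2}\exp\bigl(-|x|^2/(2\al)\bigr),\qquad
\hat\si(\xi)=eZ\exp(-\al|\xi|^2/2).
\end{equation}
These densities violate \eqref{J} at every point of $\Ga^*\setminus0$.

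\begin{theorem}\label{tG}
For any $\Ga$ and any $e,Z>0$ there is $\al_0$ with the following property. For $\al\ge\al_0$
the density \eqref{Gs} is strongly stable if $\Ga$ is body-centered cubic, and it is unstable
otherwise.
\end{theorem}

\begin{proof}
Recall that $\Ga$ is body-centered cubic exactly when $\Ga^*$ is face-centered cubic. Let
$\Lambda$ be the set of shortest nonzero vectors of $\Ga^*$, let $k_0$ be their length, and put
$\de:=\exp(-\al k_0^2/2)$. All constants below are independent of large $\al$. Since
$\|\vr-eZ\|\le C\de$, estimate \eqref{aZ} and Lemma \ref{lW} i) give
\begin{equation}\label{WW}
\|a-Z\|_{L^\infty}\le C\de,\qquad\|W-W^h\|_{C^2(\Pi^*)}\le C\de,\qquad|K(0)|\le C\de^2 .
\end{equation}
Let $|Q|=1$ and $f:=(eZ)^{-1}Q\cdot\na_\theta\si_\theta$. We split
\[
f=f^0\,a/Z+g,\qquad f^0:=\int f=iQ\cdot\theta\,\exp(-\al|\theta|^2/2),\qquad g:=\mathsf Pf .
\]
The function $g$ has zero mean, and its other Fourier coefficients are
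\begin{equation}\label{gk}
g_k=iQ\cdot(k+\theta)\exp(-\al|k+\theta|^2/2)-f^0\hat a(k)/Z .
\end{equation}

i) \emph{Expansion near $\theta=0$.} Fix $R\ge1$ and let $|\theta|\le R/\al$. In this step the
constants may depend on $R$. We have
\begin{equation}\label{dec}
(eZ)^{-2}K(\theta)[Q]=J_0+2Z^{-1}\rRe\overline{f^0}\langle W_\theta a,g\rangle+J,
\end{equation}
where $J_0:=Z^{-2}|f^0|^2\langle a,W_\theta a\rangle$ and $J:=\langle g,W_\theta g\rangle$. Here
$J_0\ge0$. Since $W_0a=0$, we also have $J_0=o(|\theta|^2)$ as $\theta\to0$.

In our region $f^0$ is bounded in $C^2$. By \eqref{gk} and \eqref{WW}, the $\theta$-derivatives
of $g$ of order $j\le2$ are $O(\al^j\de)$ in $L^2$. For the part of $g$ with $k\notin\Lambda$ they
are $O(\de)$.

The function $W_\theta a-W^h_\theta Z$ vanishes at $\theta=0$, and it is $O(\de)$ in
$C^1(\Pi^*,H^1)$. So it is $O(\de|\theta|)$. As $W_\theta^hZ$ is constant in $x$, it is orthogonal
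to $g$. Hence the middle term of \eqref{dec} is $O(\de^2|\theta|^2)$. By Lemma \ref{lsum} ii),
the gradient of $J$ vanishes at $\theta=0$. Let primes denote $\theta$-derivatives in the
direction $\nu:=\theta/|\theta|$. Then
\begin{equation}\label{Dn}
(eZ)^{-2}D(\theta)[Q]=J_0+|\theta|^2\int_0^1(1-r)J''(r\theta)\,dr+O(\de^2|\theta|^2).
\end{equation}
Replacing $W$ by $W^h$ changes $J''$ by $O(\al^2\de^3)$. Therefore
\begin{equation}\label{J2}
J''=\sum_{k\in\Lambda}\bigl(m(k+\theta)|g_k|^2\bigr)''+O(\de^2).
\end{equation}
We denote by $m_0>0$ the value of $m$ on $\Lambda$.
\medskip

ii) \emph{Instability.} Suppose that $\Ga^*$ is not face-centered cubic. By Lemma \ref{lA1},
there are real unit vectors $Q,\nu$ such that $(Q\cdot k)(\nu\cdot k)=0$ for all $k\in\Lambda$, and
$Q\cdot k\ne0$ for some $k\in\Lambda$. For $k\in\Lambda$ and $\theta=0$, formula \eqref{gk} gives
\[
g_k=i\de\,Q\cdot k,\qquad g_k'=O(\de),\qquad
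g_k''=-i\al\de\bigl(Q\cdot k+2(\nu\cdot k)(Q\cdot\nu)\bigr).
\]
Hence
\[
J''(0)=-2m_0\al\de^2\sum_{k\in\Lambda}(Q\cdot k)^2+O(\de^2).
\]
For large $\al$, \eqref{Dn} now shows that $D(r\nu)[Q]<0$ for small $r>0$.
\medskip

iii) \emph{Stability for $|\theta|\ge R/\al$.} From now on $\Ga^*$ is face-centered cubic. In this
step the constants do not depend on $R$. By \eqref{low} and \eqref{WW},
\[
K(\theta)[Q]\ge c\bigl(\|f-f^0\|_{H^{-1}}^2+|\theta|^2|f^0|^2\bigr)-C\de^2 .
\]
Take $k^1,k^2,k^3\in\Lambda$ and $c_1$ from Lemma \ref{lA2} ii). Keeping only these three modes,
we obtain
\[
\|f-f^0\|_{H^{-1}}^2\ge c\,\de^2\exp(c_1R)\sum_j|Q\cdot(k^j+\theta)|^2 .
\]
Since $|\theta|^2\le k_0^2/2$, we also have, for $\al\ge\al(R)$,
\[
|\theta|^2|f^0|^2\ge\al^{-2}\de\,|Q\cdot\theta|^2\ge\de^2\exp(c_1R)|Q\cdot\theta|^2 .
\]
The vectors $k^j$ are linearly independent, and there are finitely many possible triples. So
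$|Q\cdot\theta|^2+\sum_j|Q\cdot(k^j+\theta)|^2\ge c$. Together with \eqref{WW} this yields
$D(\theta)[Q]\ge(c\exp(c_1R)-C)\de^2$. We fix $R$ so large that the right side is at least
$\de^2$.
\medskip

iv) \emph{Stability for $|\theta|\le R/\al$.} For $k\in\Lambda$ and $j=0,1,2$, formula \eqref{gk}
gives
\[
g_k^{(j)}=i\de\,(Q\cdot k)(-\al\,\nu\cdot k)^j\exp(-\al k\cdot\theta)+O(\al^{j-1}\de).
\]
We substitute this into \eqref{J2} and combine the terms $\pm k$:
\[
J''=4m_0\al^2\de^2\sum_{k\in\Lambda}|Q\cdot k|^2(\nu\cdot k)^2\cosh(2\al k\cdot\theta)
+O(\al\de^2).
\]
The sum is bounded below by a positive constant, by Lemma \ref{lA2} i). Hence \eqref{Dn} gives
$D(\theta)[Q]\ge c\al^2\de^2|\theta|^2$ for large $\al$. Together with iii), this proves that
$\beta(\si)>0$.
\end{proof}

\appendix
\section{Shortest vectors of the dual lattice}

We keep the notations $\Lambda$ and $k_0$ of Section 8. Both lemmas are invariant under
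dilations, so we normalize $k_0^2=2$ in the proofs.

\begin{lemma}\label{lA1}
If $\Ga^*$ is not face-centered cubic, then there are unit vectors $Q,\nu\in\R^3$ with
$\Lambda\subset Q^\perp\cup\nu^\perp$ and $\Lambda\not\subset Q^\perp$.
\end{lemma}

\begin{proof}
If $\Lambda$ lies in one plane, we take $\nu$ normal to it and $Q$ along a vector of $\Lambda$.
Otherwise it suffices to cover $\Lambda$ by two planes through $0$.

The seven nonzero classes of $\Ga^*/2\Ga^*$ form the Fano plane, whose lines are the triples
with zero sum. No vector of $\Lambda$ lies in $2\Ga^*$. Distinct pairs $\pm u,\pm v$ in $\Lambda$
lie in distinct classes: otherwise $(u\pm v)/2$ would be nonzero lattice vectors whose squared
lengths add up to $2$. If the classes of $u,v,w\in\Lambda$ form a line, then the four lattice
vectors $(u\pm v\pm w)/2$ have squared lengths adding up to $6$. So one of them is zero, and
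$u,v,w$ are coplanar.

Four or fewer pairs can be covered by two planes. Any five points of the Fano plane contain a
line, so five pairs can also be covered by two planes. It remains to exclude six or more pairs.

Suppose that all classes, except possibly one class $z$, meet $\Lambda$. Take $u\in\Lambda$ outside
$z$. Two lines through the class of $u$ avoid $z$. After a choice of signs they are represented by
$\{u,v,u-v\}$ and $\{u,w,u-w\}$ in $\Lambda$. Thus $u\cdot v=u\cdot w=1$. The two remaining classes
are those of $v+w$ and $v+(u-w)$. Interchanging $w$ and $u-w$ if necessary, we may assume that
$v+w\notin z$. Then $v+w$ or $v-w$ belongs to $\Lambda$, so $v\cdot w=\pm1$. The value $-1$ would
give $|u-v-w|^2=0$, and the two lines would coincide. Hence $v\cdot w=1$, and $u,v,w$ generate a
face-centered cubic lattice. Its covering radius is $1<k_0$, so it is the whole of $\Ga^*$. This
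contradicts the assumption.
\end{proof}

\begin{lemma}\label{lA2}
Let $\Ga^*$ be face-centered cubic. There are constants $c,c_1>0$ such that the following holds.

i) $\sum_{k\in\Lambda}|Q\cdot k|^2(\nu\cdot k)^2\ge c$ for all unit vectors $Q\in\C^3$ and
$\nu\in\R^3$.

ii) For $\theta\in\Pi^*$ we have $|\theta|^2\le k_0^2/2$, and there are linearly independent
$k^1,k^2,k^3\in\Lambda$ with $|k^j+\theta|^2\le k_0^2-c_1|\theta|$.
\end{lemma}

\begin{proof}
We may take $\Ga^*=\{k\in\Z^3:k_1+k_2+k_3\text{ is even}\}$. Then $\Lambda$ consists of the
permutations of $(\pm1,\pm1,0)$.

i) The matrices $k\otimes k$, $k\in\Lambda$, span all symmetric matrices. So the sum can vanish
only if $Q\otimes\nu+\nu\otimes Q=0$, which is impossible. The bound follows by compactness.

ii) By symmetry we may assume that $\theta_1\ge\theta_2\ge\theta_3\ge0$. On $\Pi^*$ we have
$\theta_1+\theta_2\le1$, and hence $\theta_3\le\frac12$. Therefore
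\[
|\theta|^2\le\theta_1(\theta_1+\theta_2)+\theta_3^2\le\theta_1+\theta_3/2\le1,
\]
and for $k\in\Lambda$
\[
2-|\theta-k|^2\ge2k\cdot\theta-\theta_1-\theta_3/2 .
\]
The right side is at least $\theta_1$ for $k=(1,1,0)$ and for $k=(1,0,1)$. It is at least
$\theta_1/6$ for $k=(1,0,-1)$ if $\theta_3\le\theta_1/3$, and for $k=(0,1,1)$ if
$\theta_3\ge\theta_1/3$. In both cases the three vectors are linearly independent, and we take
their negatives as $k^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Alexander, J. McTague, Should all crystals be bcc? Landau theory of
solidification and crystal nucleation, \emph{Phys. Rev. Lett.} {\bf 41} (1978), 702--705.

\bibitem{B} L. B\'etermin, Local optimality of cubic lattices for interaction energies,
arXiv:1611.07798.

\bibitem{BH} M. Born, K. Huang, \emph{Dynamical Theory of Crystal Lattices},
Clarendon Press, Oxford, 1954.

\bibitem{CE} E. Canc\`es, V. Ehrlacher, Local defects are always neutral in the
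Thomas--Fermi--von Weisz\"acker theory of crystals, arXiv:1007.2603.

\bibitem{CBL} I. Catto, C. Le Bris, P.-L. Lions, On some periodic Hartree-type models for
crystals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 19} (2002), 143--190.

\bibitem{DL} F.J. Dyson, A. Lenard, Stability of matter. I, \emph{J. Math. Phys.}
{\bf 8} (1967), 423--434.

\bibitem{EL} W. E, J. Lu, Cauchy--Born rule and spin density wave for the spin-polarized
Thomas--Fermi--Dirac--von Weizs\"acker model, arXiv:1102.5545.

\bibitem{G} P. G\'erard, Microlocal defect measures, \emph{Comm. Partial Differential
Equations} {\bf 16} (1991), 1761--1794.

\bibitem{K} A.I. Komech, On crystal ground state in the Schr\"odinger--Poisson model,
arXiv:1310.3084.

\bibitem{KK} A. Komech, E. Kopylova, On the linear stability of crystals in the
Schr\"odinger--Poisson model, \emph{J. Stat. Phys.} {\bf 165} (2016), 246--273;
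arXiv:1505.07074.

\bibitem{KKf} A. Komech, E. Kopylova, On stability of ground states for finite crystals
in the Schr\"odinger--Poisson model, arXiv:1808.10385.

\bibitem{KKF} A. Komech, E. Kopylova, On orbital stability of ground states for finite
crystals in fermionic Schr\"odinger--Poisson model, arXiv:1711.02938.

\bibitem{KKd} A. Komech, E. Kopylova, On the dispersion decay for crystals in the
linearized Schr\"odinger--Poisson model, \emph{J. Math. Anal. Appl.} {\bf 464} (2018),
864--882.

\bibitem{KKs} A. Komech, E. Kopylova, On stability of solid state in the
Schr\"odinger--Poisson--Newton model, arXiv:2101.05315.

\bibitem{LS} E.H. Lieb, R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics},
Cambridge University Press, 2010.

\bibitem{LW} S. Luo, J. Wei, On Sarnak--Str\"ombergsson conjecture, arXiv:2609.17356.

\bibitem{MN} C.B. Muratov, M. Novaga, BCC optimality for the three-dimensional Coulomb
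lattice energy, arXiv:2610.29732.

\bibitem{NO} F.Q. Nazar, C. Ortner, Locality of the Thomas--Fermi--von Weizs\"acker
equations, arXiv:1509.06753.

\bibitem{PCM} R.M. Pick, M.H. Cohen, R.M. Martin, Microscopic theory of force constants
in the adiabatic approximation, \emph{Phys. Rev. B} {\bf 1} (1970), 910--920.

\bibitem{St} F.H. Stillinger, Phase transitions in the Gaussian core system,
\emph{J. Chem. Phys.} {\bf 65} (1976), 3968--3974.

\bibitem{T} L. Tartar, $H$-measures, a new approach for studying homogenisation,
oscillations and concentration effects in partial differential equations,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 193--230.

\end{thebibliography}
\end{document}
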